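\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\cR}{{\cal R}}

\title{Confining potentials for the polyharmonic operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find the optimal lower bound on a Hermitian matrix potential $V$, in terms of the distance $d$ to the boundary, under which $(-\Delta)^m+V$ is essentially self-adjoint on the test functions of a bounded convex or smooth domain. The bound is a multiple of $d^{-2m}$ corrected by an infinite series of iterated logarithms, and every coefficient is sharp. For the bilaplacian the leading constant is $109$, whereas the threshold for an exact inverse power on the half-line is $45$. For real scalar potentials we locate the best constant between $105$ and $109$ when $m=2$, and up to a relative error $8^{-m}$ when $m$ is large.

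\

\noindent {\bf 2020 MSC:} 47B25 (35J30, 26D10, 81Q10)
\newline {\bf Keywords:} Essential self-adjointness, quantum confinement, higher order operators, weighted Rellich inequalities
\end{abstract}

\section{Introduction}\label{sec1}

Consider a bounded domain $\Omega\subset\R^N$ and write $d(x)$ for the distance of $x$ from $\partial\Omega$. A potential $V$ is called confining if $-\Delta+V$ is essentially self-adjoint on $C^\infty_c(\Omega)$, so that no boundary condition is needed. On an interval it is classical that
\begin{equation}
V\geq \frac{3}{4d^2}
\label{34}
\end{equation}
is sufficient and that $3/4$ cannot be lowered \cite[Theorem X.10]{RS}. For extensions to higher dimensions see \cite{KSWW,Br}.

Condition (\ref{34}) still leaves room for logarithmic corrections. As in \cite{BFT}, put $X_1(s)=(1-\log s)^{-1}$ and $X_{i+1}=X_1\circ X_i$ on $(0,1]$. We fix $D\geq e\sup_\Omega d$ and evaluate these functions at $s=d(x)/D$. Nenciu and Nenciu \cite{NN} proved that on a $C^2$ domain $V$ is confining if, for some $r$,
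\begin{equation}
V\geq\frac{1}{d^2}\Big(\frac34-\sum_{i=1}^r X_1\cdots X_i\Big)-C,
\label{nn}
\end{equation}
and that the coefficient of each logarithmic term is optimal.

For $(-\Delta)^m$ with $m\geq2$, the sharp results known to us concern exact inverse powers. Gesztesy, Hunziker and Teschl \cite{GHT} found the threshold on the half-line for every $m$; for example, $d^4/dt^4+\gamma t^{-4}$ is essentially self-adjoint if and only if $\gamma\geq45$. Gesztesy and Hunziker \cite{GH} treated $\gamma|x|^{-2m}$ on $\R^N\setminus\{0\}$, with complete results for $m=2,3$. Earlier, Okazawa, Tamura and Yokota \cite{OTY} had studied $\Delta^2+\gamma|x|^{-4}$ by bounding $\re\langle\Delta^2u,|x|^{-4}u\rangle$ from below. For $N\leq8$ their constant is $112-3(N-2)^2$, which equals $109$ when $N=1$. Sufficient conditions for perturbed bilaplacians on manifolds are given in \cite{MS}.

Higher order operators have no comparison principle, so the behaviour of an exact power does not decide that of a larger potential. As far as we know, the sharp analogue of (\ref{34}) has not been found for any $m\geq2$, even on an interval. In this article we obtain the analogues of both (\ref{34}) and (\ref{nn}), in every order and dimension.

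We allow $V$ to take values in the Hermitian $n\times n$ matrices, $n\geq1$, and we denote by $H$ the operator $(-\Delta)^m+V$ with domain $C_c^\infty(\Omega;\C^n)$ in $L^2(\Omega;\C^n)$. The constants are built from
\[
P(\zeta)=\prod_{k=1}^m\Big(\big(k-\tfrac12\big)^2-\zeta^2\Big),\qquad
c(\kappa)=\max_{\xi\in\R}\big(-\re P(\kappa+i\xi)\big).
\]
The function $c$ is convex (Lemma \ref{lem:c}). With $c'_-$ its left derivative, we set
\[
A_m=c(m),\qquad B_m=\tfrac12\,c'_-(m).
\]
Our main result reads as follows.
\begin{theorem}
Let $\Omega$ be a bounded domain which is convex or has smooth boundary. Let $V$ be Hermitian, locally bounded and such that, for some constant $C$,
\begin{equation}
V\geq\frac{1}{d^{2m}}\Big(A_m-B_m\sum_{i=1}^\infty X_1\cdots X_i\Big)-C.
\label{main}
\end{equation}
Then $H$ is essentially self-adjoint.
\label{thm:1}
\end{theorem}
No regularity of the boundary is assumed in the convex case. For $m=1$ we have $c(\kappa)=\kappa^2-1/4$, so $A_1=3/4$ and $B_1=1$, as in (\ref{nn}). For $m=2$ and $\kappa\geq1$ we have $c(\kappa)=8\kappa^4-5\kappa^2+1$, so
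\[
A_2=109,\qquad B_2=118.
\]
None of the coefficients in (\ref{main}) can be improved.
\begin{theorem}
Let $\Omega$ be bounded with smooth boundary, and let $r\geq1$ and $\theta>1$. There is a smooth real symmetric $2\times2$ potential with
\begin{equation}
V\geq\frac{1}{d^{2m}}\Big(A_m-B_m\sum_{i=1}^{r-1}X_1\cdots X_i-\theta B_mX_1\cdots X_r\Big)
\label{opt}
\end{equation}
for which $H$ is not essentially self-adjoint. In particular, $A_m$ cannot be replaced by a smaller number in Theorem \ref{thm:1}, even if the series is omitted.
\label{thm:2}
\end{theorem}
These two theorems settle the problem for all $n\geq2$. For $n=1$ and $m\geq2$ we do not determine the best constant exactly, but the next result shows that little can be gained in the cases it covers.
\begin{theorem}
Let $\Omega$ be bounded with smooth boundary. Suppose that $m=2$ and $\gamma=105$, or that $m$ is sufficiently large and $\gamma=(1-8^{-m})A_m$. There is a smooth real scalar potential $V\geq\gamma d^{-2m}$ for which $H$ is not essentially self-adjoint.
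\label{thm:3}
\end{theorem}
Thus the threshold $45$ of \cite{GHT} is far from sufficient under a one-sided hypothesis.

As in \cite{NN}, we deduce Theorem \ref{thm:1} from a weighted estimate of Agmon type. The difficulty is that the weight must be smooth, and that replacing $d$ by a smooth function must not affect the constant. In Section \ref{sec2} we write the weighted form on a line as a square plus an error. In Section \ref{sec3} we integrate over all lines, a method due to Davies \cite{D} and, for $(-\Delta)^m$, to Owen \cite{O}. A second integration over directions shows that on a nearly flat convex epigraph the squares absorb the error completely. Since the estimate is linear in the weight, general convex domains and the logarithmic series then follow by superposition. Theorems \ref{thm:2} and \ref{thm:3} are proved in Section \ref{sec4}.

\section{Estimates in one dimension}\label{sec2}

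The polynomial $P$ enters through the formula
\begin{equation}
(-1)^m\frac{d^{2m}}{dt^{2m}}\Big[t^{m-\frac12+\zeta}g(\log t)\Big]
=t^{-m-\frac12+\zeta}\,\big[P(\zeta+\partial)g\big](\log t),\qquad t>0,
\label{euler}
\end{equation}
where $\partial g=g'$. Note that $P$ is real and even, and that for real $\kappa$ the function $\xi\mapsto\re P(\kappa+i\xi)$ is an even monic polynomial of degree $2m$.

\begin{lemma}
The function $c$ is convex, $c(0)<0$, and $c(\kappa)\geq0$ for $\kappa\geq1/2$. The constants $A_m$ and $B_m$ are positive, and there is $a>0$ such that
\begin{equation}
c(m-\sigma/2)\leq A_m-B_m\sigma+C\sigma^{1+2a},\qquad 0\leq\sigma\leq1.
\label{cexp}
\end{equation}
Moreover, there is $\xi_0\geq0$ with
\begin{equation}
\re P(m+i\xi_0)=-A_m,\qquad \re P'(m+i\xi_0)=-2B_m.
\label{xi0}
\end{equation}
\label{lem:c}
\end{lemma}
{\em Proof.} The function $e^{-P}$ is bounded on vertical strips, so $c$ is convex by the three lines theorem. We have $c(0)=-P(0)<0$ and $c(1/2)\geq-P(1/2)=0$. The assertions about signs follow from this and convexity.

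The function $\sigma^{-1}(c(m-\sigma/2)-A_m)+B_m$ is semialgebraic and extends continuously to $[0,1]$ with value $0$ at the origin. By the \L ojasiewicz inequality \cite[Section 2.6]{BCR} it is $O(\sigma^{2a})$ for some $a>0$. This gives (\ref{cexp}).

Finally, put $f(\kappa,\xi)=-\re P(\kappa+i\xi)$. Take $\kappa_l\nearrow m$ and maximizers $\xi_l\geq0$ of $f(\kappa_l,\cdot)$. Along a subsequence $\xi_l$ tends to a maximizer $\xi_0$ of $f(m,\cdot)$, and
\[
f(m,\xi_l)-f(\kappa_l,\xi_l)\leq c(m)-c(\kappa_l)\leq f(m,\xi_0)-f(\kappa_l,\xi_0).
\]
Dividing by $m-\kappa_l$ and passing to the limit gives (\ref{xi0}). $\hfill //$

\

In the rest of this section and in the next, $0\leq\kappa\leq m$ and all constants are uniform in $\kappa$. The polynomial $\re P(\kappa+i\xi)+c(\kappa)$ is even and non-negative, so
\[
\re P(\kappa+i\xi)+c(\kappa)=|R(i\xi)|^2,\qquad\xi\in\R,
\]
for a real monic polynomial $R$ of degree $m$. We choose $R$ with all its zeros in the closed right half-plane. Put $\lambda=m-\frac12+\kappa$ and define $r_0,\ldots,r_m$ by
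\[
t^{\lambda}R\Big(t\frac{d}{dt}\Big)\big(t^{-\lambda}v\big)=\sum_{i=0}^mr_it^iv^{(i)}.
\]
These numbers are bounded uniformly in $\kappa$, and $r_m=1$. Given a smooth positive function $\delta$ of one variable, we define
\begin{equation}
\cR v=\delta^{-\kappa-m}\sum_{i=0}^mr_i\,(\delta')^{m-i}\delta^i\,v^{(i)}.
\label{defR}
\end{equation}

\begin{lemma}
Let $\delta$ be smooth and positive on an open set $I\subset\R$. Suppose that $|\delta'|\leq L$ and $\delta^{k-1}|\delta^{(k)}|\leq\beta\leq L$ for $2\leq k\leq2m$, where $\beta$ is a function on $I$. Then for real $v\in C_c^\infty(I)$,
\begin{align}
&\bigg|\int_I\Big\{(\delta^{-2\kappa}v)^{(m)}v^{(m)}+c(\kappa)(\delta')^{2m}\delta^{-2\kappa-2m}v^2-(\cR v)^2\Big\}dt\bigg|\nonumber\\
&\hspace{4cm}\leq C\int_I\beta\sum_{i<m}\delta^{2i-2\kappa-2m}(v^{(i)})^2dt,
\label{sos}
\end{align}
where $C$ depends only on $m$ and $L$.
\label{lem:sos}
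\end{lemma}
{\em Proof.} Suppose first that $I=(0,\infty)$ and $\delta(t)=t$. Write $v=t^\lambda g(\log t)$. By (\ref{euler}), the integral on the left of (\ref{sos}) is
\[
\int_\R\Big\{g\,P(\kappa+\partial)g+c(\kappa)g^2-(R(\partial)g)^2\Big\}d\tau,
\]
and this vanishes by Plancherel's theorem.

For general $\delta$, assign the weight $k$ to the quantity $\delta^{k-1}\delta^{(k)}$, $k\geq1$. The integrand is a sum of terms $b\,v^{(i)}v^{(j)}$ with $i\leq j\leq m$, where $b$ is $\delta^{i+j-2\kappa-2m}$ times a polynomial of weight $2m-i-j$ in these quantities. If $j\geq i+2$ we integrate by parts and replace the term by $-(b'v^{(i)}+bv^{(i+1)})v^{(j-1)}$. If $j=i+1$ we replace it by $-\frac12b'(v^{(i)})^2$. Both steps preserve the stated structure and reduce $j-i$. Hence the integral equals
\[
\sum_{i=0}^m\int_I p_i\,\delta^{2i-2\kappa-2m}(v^{(i)})^2dt,
\]
where $p_i$ is a polynomial of weight $2m-2i$ whose coefficients are bounded and do not depend on $\delta$.

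Let $\alpha_i$ be the coefficient of $(\delta')^{2m-2i}$ in $p_i$. By the first part of the proof, $\sum_i\alpha_i\int t^{2i-2\kappa-2m}(v^{(i)})^2dt=0$ for all real $v\in C_c^\infty(0,\infty)$. Taking rapidly oscillating $v$ we find successively that $\alpha_m=\cdots=\alpha_0=0$. So $p_m=0$, and every monomial of the other $p_i$ contains a factor $\delta^{k-1}\delta^{(k)}$ with $2\leq k\leq2m$. Thus $|p_i|\leq C\beta$. $\hfill //$

\

Our choice of the zeros of $R$ allows us to recover $v$ from $\cR v$ by integrating in the direction in which $\delta$ increases.

\begin{lemma}
There is $\epsilon_0=\epsilon_0(m)>0$ with the following property. Let $\delta$ be smooth and positive on $[0,\infty)$, with $1/2\leq\delta'\leq2$ and $\delta|\delta''|\leq\epsilon_0$. If $v$ is real, smooth and zero for large $t$, then
\[
\sum_{i<m}\delta(0)^{2i-2\kappa-2m}v^{(i)}(0)^2\leq C\,\delta(0)^{-3/2}\int_0^\infty\delta^{1/2}(\cR v)^2dt .
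\]
\label{lem:ode}
\end{lemma}
{\em Proof.} Use $\tau=\log\delta$ as the variable and put $Y_i=\delta^{-\lambda}(\delta/\delta')^iv^{(i)}$. Then
\[
\frac{dY_i}{d\tau}=\Big(i-\lambda-i\frac{\delta\delta''}{(\delta')^2}\Big)Y_i+Y_{i+1},\qquad
\sum_{i=0}^mr_iY_i=\delta^{1/2}(\delta')^{-m}\cR v .
\]
So $Y=(Y_0,\ldots,Y_{m-1})$ satisfies $dY/d\tau=(T+O(\epsilon_0))Y+F$, where $T$ is a constant matrix and $|F|\leq C\delta^{1/2}|\cR v|$. The case $\delta(t)=t$ shows that $R$ is the characteristic polynomial of $T$. Putting $T$ in triangular form we obtain $\|e^{-\tau T}\|\leq C(1+\tau)^{m-1}\leq Ce^{\tau/16}$ for $\tau\geq0$.

Now $Y$ vanishes for large $\tau$. If $\epsilon_0$ is small, Gronwall's inequality gives, with $\tau_0=\log\delta(0)$,
\[
|Y(\tau_0)|\leq C\int_{\tau_0}^\infty e^{(\tau-\tau_0)/8}|F|\,d\tau
\leq C\Big(\int_{\tau_0}^\infty e^{(\tau-\tau_0)/2}\,\delta\,(\cR v)^2d\tau\Big)^{1/2}.
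\]
Since $\delta\,d\tau=\delta'dt$ and $2\lambda=2\kappa+2m-1$, this is the required bound. $\hfill //$

\

We turn to the logarithms. Regard $X_i$ as a function of $z=-\log s>0$, and put
\[
\Pi_i=X_1\cdots X_i,\qquad \eta=\sum_{i=1}^\infty\Pi_i,\qquad
\Theta(z)=\exp\Big(z^{-a}-\int_1^z\eta\Big),
\]
with $a$ as in Lemma \ref{lem:c}. Let $\ell(z)=\log(1+z)$, $y_1(z)=z$ and $y_{i+1}=\ell\circ y_i$. Then
\begin{equation}
X_i=\frac{1}{1+y_i},\qquad y_{i+1}'=\Pi_i,\qquad X_i'=-\Pi_iX_i .
\label{logs}
\end{equation}

\begin{lemma}
The series $\eta$ converges to a decreasing function, and $\eta(z)\leq C/z$ for $z\geq1/2$. We have $\int_1^\infty\Theta\,dz=\infty$. There is a positive measure $\mu$ on $[0,\infty)$ such that $\Theta(z)=\int e^{-\sigma z}d\mu(\sigma)$, and for every $p\geq0$,
\begin{equation}
\int\sigma^pe^{-\sigma z}d\mu(\sigma)\leq C_p\,z^{-p}\,\Theta(z),\qquad z\geq1 .
\label{mom}
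\end{equation}
\label{lem:log}
\end{lemma}
{\em Proof.} The function $y_{i+1}$ is concave and $y_{i+1}\circ\ell=y_{i+2}$. Therefore
\[
\Pi_i(z)\leq\frac{y_{i+1}(z)-y_{i+2}(z)}{z-\ell(z)},
\]
and the series converges by telescoping. Its terms decrease in $z$, and the identity $\eta(z)=(1+\eta(\ell(z)))/(1+z)$ gives the bound on $\eta$.

Let $\Pi(z)=\exp(-\int_1^z\eta)$. By (\ref{logs}), $\Pi(z)=\lim_i\Pi_i(z)/\Pi_i(1)$. Since $(\Pi_i\circ\ell)\ell'=\Pi_{i+1}\leq\Pi_i$, we get $(\Pi\circ\ell)\ell'\leq\Pi$. Hence $\int_{\ell(1)}^\infty\Pi\leq\int_1^\infty\Pi$. As $\ell(1)<1$, both integrals are infinite, and so is the integral of $\Theta\geq\Pi$.

Each $y_i$ is a Bernstein function, so $X_i$, $\Pi_i$ and $\eta$ are completely monotone \cite[Chapters 1 and 3]{SSV}. Differentiating the equation
\begin{equation}
-\Theta'=(\eta+az^{-1-a})\,\Theta
\label{theta}
\end{equation}
repeatedly, we see that $\Theta$ is completely monotone as well. Bernstein's theorem \cite[Theorem 1.4]{SSV} provides $\mu$. Finally, $\sigma^pe^{-\sigma z}\leq C_pz^{-p}e^{-\sigma z/2}$, and the bound on $\eta$ gives $\Theta(z/2)\leq C\Theta(z)$ for $z\geq1$. This proves (\ref{mom}). $\hfill //$

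\section{Estimates in higher dimensions}\label{sec3}

For a smooth real weight $w$ we write
\[
Q[w,\phi]=\re\int w\,\overline{\phi}\cdot(-\Delta)^m\phi\,dx=\re\int\nabla^m(w\overline\phi)\cdot\nabla^m\phi\,dx,\qquad\phi\in C_c^\infty .
\]
This expression is linear in $w$. It is also the sum of the corresponding expressions for the real and imaginary parts of the components of $\phi$. When proving lower bounds for $Q$ we may therefore assume that $\phi$ is real and scalar. We first record a standard estimate.

\begin{lemma}
Let $\rho$ be smooth and positive on an open set $G$, with $|\nabla^k\rho|\leq C\rho^{1-k}$ for $1\leq k\leq m$. Let $b$ range over a bounded subset of $\R$, and put $I_i=\int_G\rho^{b+2i}|\nabla^i\phi|^2dx$. Then
\begin{equation}
\sum_{i\leq m}I_i\leq C\,Q[\rho^{b+2m},\phi]+C'I_0,\qquad\phi\in C_c^\infty(G).
\label{gar}
\end{equation}
If $G$ is the unit ball, $\rho=1-|x|^2$ and $b=0$, this holds for all $\phi\in H^{2m}(G)$.
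\label{lem:gar}
\end{lemma}
{\em Proof.} In both situations we may integrate by parts without boundary terms. For $1\leq i<m$ this gives $I_i\leq CI_{i-1}^{1/2}(I_i+I_{i+1})^{1/2}$. By induction, $\sum_{i<m}I_i\leq\epsilon I_m+C_\epsilon I_0$ for every $\epsilon>0$. Leibniz's rule gives
\[
Q[\rho^{b+2m},\phi]\geq I_m-CI_m^{1/2}\Big(\sum_{i<m}I_i\Big)^{1/2},
\]
and (\ref{gar}) follows. $\hfill //$

\

Let $de$ be the rotation invariant measure on $S^{N-1}$ normalized by $\int(e\cdot\xi)^{2m}de=|\xi|^{2m}$. By Plancherel's theorem, as in \cite{O},
\[
Q[w,\phi]=\int_{S^{N-1}}\int\partial_e^m(w\phi)\,\partial_e^m\phi\,dx\,de .
\]
Suppose that $\delta$ is smooth and positive on an open set $G$, with
\begin{equation}
|\nabla\delta|\leq L,\qquad\delta^{k-1}|\nabla^k\delta|\leq\beta\leq L,\qquad2\leq k\leq2m .
\label{beta}
\end{equation}
Denote by $\cR_e\phi$ the expression (\ref{defR}) with all derivatives taken in the direction $e$, and put
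\[
S(x)=\int_{S^{N-1}}(\cR_e\phi)^2de,\qquad
E(x)=\sum_{i<m}\delta^{2i-2\kappa-2m}|\nabla^i\phi|^2 .
\]
We apply Lemma \ref{lem:sos} on each line parallel to $e$, integrate over these lines, and then integrate in $e$. For $\phi\in C_c^\infty(G)$ the result is
\begin{equation}
Q[\delta^{-2\kappa},\phi]+c(\kappa)\int_G\frac{|\nabla\delta|^{2m}}{\delta^{2\kappa+2m}}\,\phi^2dx\geq\int_GS\,dx-C\int_G\beta E\,dx .
\label{aver}
\end{equation}
The next proposition is the central step of the proof. Near a corner $\beta$ does not tend to zero, but convexity makes it small on average over each level set of $\delta$, and this is enough.

\begin{prop}
Let $N\geq2$. There is $\epsilon=\epsilon(m,N)>0$ such that the following holds. Let $\varphi$ be convex on $\R^{N-1}$ with $|\nabla\varphi|\leq\epsilon$, let $G=\{x_N>\varphi(x')\}$, and let $d_G=\dist(\cdot,\partial G)$. Then there is a smooth function $\delta$ on $G$ with
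\begin{equation}
\tfrac12d_G\leq\delta\leq2d_G,\qquad|\nabla\delta|\leq\frac{\delta}{d_G},\qquad|\nabla^k\delta|\leq C\delta^{1-k}\quad(1\leq k\leq2m),
\label{del}
\end{equation}
such that for all $0\leq\kappa\leq m$ and $\phi\in C_c^\infty(G)$,
\begin{equation}
Q[\delta^{-2\kappa},\phi]\geq-c(\kappa)\int_G\frac{|\nabla\delta|^{2m}}{\delta^{2\kappa+2m}}\,|\phi|^2dx .
\label{exact}
\end{equation}
\label{p:graph}
\end{prop}
{\em Proof.} All constants in this proof depend only on $m$ and $N$.

{\em Step 1: construction of $\delta$.} We use a well-known regularization of the graph; see \cite{Da}. Let $\psi\geq0$ be smooth, of integral one, and compactly supported in the unit ball of $\R^{N-1}$. The function
\[
F(x',t)=\int\varphi(x'-ty)\psi(y)\,dy
\]
is convex in $(x',t)$ and smooth for $t>0$, and $|\nabla_{x'}F|,|\partial_tF|\leq\epsilon$. Define $\delta(x)$ as the solution $t>0$ of
\[
x_N=t+F(x',t).
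\]
Then $\nabla\delta=(-\nabla_{x'}F,1)/(1+\partial_tF)$, so $|\nabla\delta-e_N|\leq1/4$ for small $\epsilon$. As $\delta$ vanishes on $\partial G$, we have $\delta\leq2d_G$.

The set $\{(x,t):t\geq0,\ t+F(x',t)\leq x_N\}$ is convex, so $\delta$ is concave. Its tangent plane at $x$ is therefore positive on the ball $B(x,d_G(x))$. This gives $|\nabla\delta|\,d_G\leq\delta$, and hence also $d_G\leq2\delta$.

Let $\nu=\Delta\varphi$. By convexity $\nu$ is a positive measure and $|\partial_i\partial_j\varphi|\leq\nu$. Testing with a cut-off function gives
\begin{equation}
\nu(B(x',t))\leq C\epsilon\,t^{N-2},\qquad x'\in\R^{N-1},\ t>0 .
\label{nu}
\end{equation}
Each second derivative of $F$ is a sum of terms $t^{1-N}\int\tilde\psi((x'-y)/t)\,d(\partial_i\partial_j\varphi)(y)$, with $\tilde\psi$ smooth and compactly supported in the unit ball. Consequently
\[
t^{k-1}|\nabla^kF(x',t)|\leq Ct^{2-N}\nu(B(x',t)),\qquad2\leq k\leq2m .
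\]
When the formula for $\nabla\delta$ is differentiated, every term contains a derivative of $F$ of order at least two. Using $(x',t)$, $t=\delta(x)$, as coordinates on $G$, we conclude that (\ref{beta}) holds with $L=2$ and
\[
\beta(x',t)=Ct^{2-N}\nu(B(x',t))\leq C\epsilon .
\]
This proves (\ref{del}). By Fubini's theorem and (\ref{nu}),
\begin{equation}
\int_{B(y',2h)}\beta(x',t)\,dx'\leq Ct\,\nu(B(y',3h))\leq C\epsilon\,t\,h^{N-2},\qquad0<t\leq h .
\label{pack}
\end{equation}

{\em Step 2: absorption of the error.} In view of (\ref{aver}), it remains to show that
\begin{equation}
\int_G\beta E\,dx\leq C\epsilon\int_GS\,dx .
\label{abs}
\end{equation}
Let $\Sigma=\{e\in S^{N-1}:|e-e_N|\leq1/4\}$. For $e\in\Sigma$, rays in the direction $e$ stay in $G$, and $1/2\leq\partial_e\delta\leq2$. At a fixed point, $\partial_e^i\phi$ and $\cR_e\phi$ are homogeneous polynomials in $e$, of degrees $i$ and $m$. By the equivalence of norms on finite dimensional spaces,
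\[
|\nabla^i\phi|^2\leq C\int_\Sigma(\partial_e^i\phi)^2de,\qquad\sup_{e\in S^{N-1}}(\cR_e\phi)^2\leq CS .
\]
Lemma \ref{lem:ode}, applied on the rays issuing from $x$, now gives
\[
E(x)\leq C\delta(x)^{-3/2}\int_\Sigma\int_0^\infty(\delta^{1/2}S)(x+se)\,ds\,de .
\]
Multiply by $\beta(x)$, integrate, and substitute $y=x+se$. We obtain
\[
\int_G\beta E\,dx\leq C\int_G\delta^{1/2}\,\Gamma\,S\,dy,\qquad
\Gamma(y)=\int_\Sigma\int_{\{s>0:\,y-se\in G\}}(\beta\delta^{-3/2})(y-se)\,ds\,de .
\]

Fix $y$ and put $h=\delta(y)$. In the last integral $s\leq2h$ and $\delta\leq h$. For $s\leq h/4$ we have $\delta\geq h/2$, so this range contributes at most $C\epsilon h^{-1/2}$. For $s\geq h/4$ we pass to the variable $x=y-se$, for which $ds\,de\leq Ch^{1-N}dx\leq Ch^{1-N}dx'dt$. By (\ref{pack}) this range contributes at most
\[
Ch^{1-N}\int_0^ht^{-3/2}\,\epsilon\,t\,h^{N-2}dt\leq C\epsilon h^{-1/2}.
\]
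Thus $\delta^{1/2}\Gamma\leq C\epsilon$, which proves (\ref{abs}). $\hfill //$

\begin{prop}
Let $\Omega$ be as in Theorem \ref{thm:1}. There are smooth functions $\delta_1,\ldots,\delta_J$ on $\Omega$ and a constant $K\geq0$ with the following properties.

{\rm (i)} We have $d\leq2\delta_j$ and $|\nabla^k\delta_j|\leq C\delta_j^{1-k}$ for $1\leq k\leq2m$. Moreover $\min_j\delta_j\leq2d$, and $|\nabla\delta_j|\leq\delta_j/d$ wherever $\delta_j$ is sufficiently small.

{\rm (ii)} For $0\leq\kappa\leq m$ the weight $w_{j,\kappa}=\delta_j^{-2\kappa}(1+K\delta_j)$ satisfies
\begin{equation}
Q[w_{j,\kappa},\phi]\geq-\int_\Omega w_{j,\kappa}\,\frac{c(\kappa)|\nabla\delta_j|^{2m}+C\delta_j}{\delta_j^{2m}}\,|\phi|^2dx,\qquad\phi\in C_c^\infty(\Omega).
\label{wj}
\end{equation}
If $\partial\Omega$ is smooth, we can take $J=1$ and $\delta_1=d$ near $\partial\Omega$.
\label{p:weights}
\end{prop}
{\em Proof.} Let $\Omega$ be convex, with $N\geq2$, and let $h_\Omega$ be its support function. Cover $S^{N-1}$ by finitely many small closed caps $\Sigma_j$ and put
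\[
G_j=\{x:\ x\cdot e<h_\Omega(e)\mbox{ for all }e\in\Sigma_j\}.
\]
Then $\Omega=\bigcap_jG_j$ and $d=\min_jd_{G_j}$. In coordinates in which $-e_N$ is the centre of $\Sigma_j$, the set $G_j$ is the epigraph of a convex function. Its Lipschitz constant is as small as we please if the cap is small. Proposition \ref{p:graph} then provides $\delta_j$, with $K=0$.

Now let $\partial\Omega$ be smooth; this includes the case $N=1$. Choose $\delta\in C^\infty(\overline\Omega)$ with $d/2\leq\delta\leq2d$ and $\delta=d$ near $\partial\Omega$. Then (\ref{beta}) holds with $\beta=C\delta$. By Lemma \ref{lem:gar} with $b=1-2\kappa-2m$, the error term in (\ref{aver}) satisfies
\[
C\int_\Omega\beta E\,dx\leq K\,Q[\delta^{1-2\kappa},\phi]+C'\int_\Omega\delta^{1-2\kappa-2m}\phi^2dx .
\]
Inserting this in (\ref{aver}) gives (\ref{wj}). $\hfill //$

\

{\em Proof of Theorem \ref{thm:1}.} Put $z=\log(D/d)\geq1$ and $q=d^{-2m}(A_m-B_m\eta(z))$. Then $V\geq q-C$, and $q$ is bounded below.

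{\em Step 1: the weight.} With $\mu$ as in Lemma \ref{lem:log}, define for real $y$
\[
\Theta_0(y)=\int_{[0,1]}e^{-\sigma y}d\mu(\sigma),\qquad
\bar c(y)=\frac{1}{\Theta_0(y)}\int_{[0,1]}c(m-\sigma/2)\,e^{-\sigma y}d\mu(\sigma).
\]
As $y\to\infty$, the range $\sigma>1$ contributes $O(e^{-y})$ to $\Theta$ and $\Theta'$, whereas $\Theta(y)\geq y^{-C}$. Hence $\Theta_0>0$ and $\Theta_0\geq C^{-1}\Theta$ on $[1,\infty)$. The function $\bar c$ is bounded and non-negative. By (\ref{cexp}), (\ref{mom}) and (\ref{theta}), for large $y$,
\begin{equation}
\bar c(y)\leq A_m-B_m\eta(y)-aB_m\,y^{-1-a}+Cy^{-1-2a}.
\label{cbar}
\end{equation}

Let $z_j=\log(D/(2\delta_j))$, so that $z_j\leq z$, and set
\[
\omega_j=\int_{[0,1]}(2/D)^\sigma\,w_{j,\,m-\sigma/2}\,d\mu(\sigma)=\frac{1+K\delta_j}{\delta_j^{2m}}\,\Theta_0(z_j),\qquad\omega=\sum_j\omega_j .
\]
Proposition \ref{p:weights}(i) and the monotonicity of $\Theta_0$ give
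\begin{equation}
\omega\geq C^{-1}d^{-2m}\,\Theta(z),\qquad|\nabla^k\omega|\leq C\omega\,d^{-k}\quad(k\leq m).
\label{om}
\end{equation}
Integrating (\ref{wj}) in $\sigma$, we find
\[
Q[\omega_j,\phi]\geq-\int_\Omega\omega_jq_j|\phi|^2dx,\qquad
q_j=\frac{\bar c(z_j)|\nabla\delta_j|^{2m}+C\delta_j}{\delta_j^{2m}} .
\]
Where $\delta_j$ is small we have $q_j\leq d^{-2m}(\bar c(z_j)+Ce^{-z_j})$. By (\ref{cbar}) this is at most $d^{-2m}(A_m-B_m\eta(z_j))\leq q$. Elsewhere $q_j$ is bounded. So $q_j\leq q+C$ throughout $\Omega$. Summing over $j$, we can choose a constant $\Lambda$ such that $V+\Lambda\geq1$ and
\begin{equation}
\re\langle(H+\Lambda)\phi,\omega\phi\rangle\geq\int_\Omega\omega|\phi|^2dx .
\label{agmon}
\end{equation}
By approximation this holds for all $\phi\in H^{2m}$ with compact support in $\Omega$.

{\em Step 2: conclusion.} Since $H+\Lambda\geq1$, it suffices to show that $H+\Lambda$ has dense range \cite[Theorem X.26]{RS}. Let $u\in L^2$ be orthogonal to the range. Then $(-\Delta)^mu=-(V^*+\Lambda)u$, so $u\in H^{2m}_{\rm loc}(\Omega)$ and $\re(\overline u\cdot(-\Delta)^mu)\leq0$. Apply the last statement of Lemma \ref{lem:gar}, after rescaling, on the balls of a Whitney covering of $\Omega$. Summation shows that
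\[
U:=\sum_{i\leq m}d^i|\nabla^iu|\in L^2(\Omega).
\]

Let $\rho$ be a regularized distance, with $C^{-1}d\leq\rho\leq d$ and $|\nabla^k\rho|\leq C_kd^{1-k}$ \cite[Chapter VI]{S}. Take $\chi\in C_c^\infty(\R)$ equal to one near the origin, and put
\[
\chi_l=\chi\Big(\frac1l\int_1^{\log(D/\rho)}\Theta(y)\,dy\Big),\qquad l=1,2,\ldots
\]
By Lemma \ref{lem:log}, $\chi_l$ has compact support in $\Omega$. Also $\chi_l\to1$ pointwise, and (\ref{mom}) gives $|\nabla^k\chi_l|\leq Cl^{-1}\Theta(z)d^{-k}$ for $1\leq k\leq m$.

We use (\ref{agmon}) with $\phi=\chi_lu/\omega$. Subtracting the identity $\langle(H+\Lambda)(\chi_l\phi),u\rangle=0$ removes the potential, and we get
\[
\int_\Omega\frac{\chi_l^2|u|^2}{\omega}\,dx\leq\re\int_\Omega\Big\{\nabla^m\phi\cdot\nabla^m(\chi_l\overline u)-\nabla^m(\chi_l\phi)\cdot\nabla^m\overline u\Big\}dx .
\]
When we expand $\nabla^m(\chi_l\overline u)$ and $\nabla^m(\chi_l\phi)$, the two terms in which the factor $\chi_l$ is not differentiated cancel. By (\ref{om}) we have $|\nabla^i\phi|\leq C\omega^{-1}d^{-i}U$ for $i\leq m$. So the right-hand side is at most
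\[
\frac Cl\int_\Omega\frac{\Theta(z)}{\omega\,d^{2m}}\,U^2dx\leq\frac Cl\int_\Omega U^2dx .
\]
Letting $l\to\infty$ we obtain $u=0$. $\hfill //$

\section{Sharpness of the constants}\label{sec4}

In this section $\partial\Omega$ is smooth. Near the boundary we have
\begin{equation}
(-\Delta)^m[v(d)]=(-1)^mv^{(2m)}(d)+\sum_{k<2m}a_k(x)\,v^{(k)}(d)
\label{normal}
\end{equation}
with bounded coefficients $a_k$. Adding a constant to $V$ does not affect essential self-adjointness, so the lower bounds on $V$ need only be arranged near $\partial\Omega$.

\

{\em Proof of Theorem \ref{thm:2}.} Let $q$ now denote the right-hand side of (\ref{opt}). Fix $1<\theta'<\theta$, take $\xi_0$ from Lemma \ref{lem:c}, and define near $\partial\Omega$
\[
u=d^{-\frac12+i\xi_0}Z(z),\qquad Z=\big(X_1\cdots X_{r-1}X_r^{\theta'}\big)^{1/2},\qquad z=\log(D/d).
\]
By (\ref{logs}), $Z^2dz=(1+y_r)^{-\theta'}dy_r$, so $u$ is square integrable. Also
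\[
-\frac{2Z'}{Z}=\tilde\eta:=\sum_{i<r}\Pi_i+\theta'\Pi_r,\qquad\frac{Z^{(k)}}{Z}=O(z^{-2})\quad(k\geq2).
\]
From (\ref{euler}) and (\ref{normal}) we obtain
\[
\frac{d^{2m}(-\Delta)^mu}{u}=P(-m+i\xi_0)+\tfrac12\tilde\eta\,P'(-m+i\xi_0)+O(z^{-2}).
\]
Since $P$ is real and even, (\ref{xi0}) yields
\begin{equation}
-\re\frac{(-\Delta)^mu}{u}=\frac{A_m-B_m\tilde\eta+O(z^{-2})}{d^{2m}}>q
\label{sub}
\end{equation}
near $\partial\Omega$. In the last inequality we used $B_m>0$ and $z^2\Pi_r\to\infty$.

Identify $\C$ with $\R^2$, so that $u$ becomes a real vector function, and put $f=-(-\Delta)^mu-qu$. Inequality (\ref{sub}) says that $f\cdot u>0$. Near the boundary we define
\[
V=qI+\frac{f\otimes f}{f\cdot u},
\]
and we extend $V$ smoothly to the interior. Then $V\geq q$ and $(-\Delta)^mu+Vu=0$ near $\partial\Omega$. After a cut-off in the interior, $u$ belongs to the domain of $H^*$.

On the other hand,
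\[
\re\langle H\phi,\phi\rangle\geq\int_\Omega\Big(\frac{A_m}{2d^{2m}}-C\Big)|\phi|^2dx,\qquad\phi\in C_c^\infty(\Omega;\C^2).
\]
By Fatou's lemma, $d^{-m}\phi\in L^2$ for every $\phi$ in the domain of the closure $\overline H$. This fails for $u$. Hence $\overline H\neq H^*$. $\hfill //$

\

{\bf Remark.} The proof of Theorem \ref{thm:1} applies to any locally bounded matrix potential for which $(V+V^*)/2$ satisfies (\ref{main}). It shows that $H+\Lambda$ has dense range, so that its closure is maximal accretive. For this statement the constants are sharp already among complex scalar potentials. Indeed, take $V=-(-\Delta)^mu/u$ near the boundary, with $u$ as above. If the range were dense, there would be $\phi$ in the domain of $\overline H$ with $((-\Delta)^m+V+\Lambda)(u-\phi)=0$. The complex conjugate of $u-\phi$ would then be orthogonal to the range. This would give $u=\phi$, which we have seen to be impossible.

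\

A real scalar solution cannot rotate as $u$ does. We let it oscillate instead, and concentrate the additional potential in thin layers. The possibility of doing so is expressed by the sign of a series.

\begin{lemma}
Let $m\geq2$, $\xi>0$ and $\gamma\geq(1-1/m)A_m$. Put $p_k=P(m+ik\xi)+\gamma$. Suppose that $p_k\neq0$ for all odd $k$ and that
\begin{equation}
\sum_{k=1,3,5,\ldots}\re\frac1{p_k}<0 .
\label{series}
\end{equation}
Then there is a smooth real scalar potential $V\geq\gamma d^{-2m}$ for which $H$ is not essentially self-adjoint.
\label{lem:scalar}
\end{lemma}
{\em Proof.} The series converges uniformly under small changes of the real part of the argument of $P$. We can therefore fix $\kappa\in(m-1,m)$ such that the numbers $\tilde p_k=P(-\kappa+ik\xi)+\gamma$ are non-zero and $\sum_k1/\tilde p_k<0$. Here and in the next paragraph $k$ runs over all odd integers; note that $\tilde p_{-k}$ is the conjugate of $\tilde p_k$.

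Let $\psi$ be a smooth function with $\psi(\tau+\pi/\xi)=-\psi(\tau)$. We require its restriction to $|\tau|\leq\pi/(2\xi)$ to be non-negative, supported in a small interval $[-h,h]$, and of integral $\pi/\xi$. Then $\psi=\sum_k\psi_ke^{ik\xi\tau}$, where $|\psi_k|\leq1$ and $\psi_k\to1$ as $h\to0$. The function
\[
g(\tau)=-\sum_k\frac{\psi_k}{\tilde p_k}\,e^{ik\xi\tau}
\]
is real and smooth. As $h\to0$ it tends uniformly to a continuous function that is positive at the origin. Fix $h$ so that $g>0$ on $[-h,h]$. Let $W=\psi/g$ on the support of $\psi$ and $W=0$ elsewhere. Then $W$ is smooth, periodic and non-negative, and $(P(-\kappa+\partial)+\gamma+W)g=0$.

With $\delta=\delta_1$ as in the smooth case of Proposition \ref{p:weights}, put
\[
V=\frac{\gamma+W(\log\delta)}{\delta^{2m}},\qquad u=\delta^{m-\frac12-\kappa}g(\log\delta).
\]
As $m-1<\kappa<m$, we have $u\in L^2$ but $u/\delta\notin L^2$.

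By convexity of $c$ and $c(0)<0$, we have $c(m-1)<(1-1/m)A_m\leq\gamma$. So (\ref{wj}) gives, for large $\Lambda$,
\[
\re\langle(H+\Lambda)\phi,\,w_{1,m-1}\phi\rangle\geq C^{-1}\|\delta^{1-2m}\phi\|_2^2,\qquad\phi\in C_c^\infty(\Omega).
\]
Since $w_{1,m-1}\leq C\delta^{2-2m}$, it follows that
\[
\|\delta^{1-2m}\phi\|_2\leq C\|\delta\,(H+\Lambda)\phi\|_2 .
\]
Let $f=((-\Delta)^m+V+\Lambda)u$. By (\ref{euler}) and (\ref{normal}), $|f|\leq C\delta^{\frac12-m-\kappa}$, so $\delta^{2m-1}f\in L^2$. Therefore $|\langle f,\phi\rangle|\leq C\|\delta(H+\Lambda)\phi\|_2$. By the Riesz representation theorem there is $v\in L^2$ with
\[
\langle f,\phi\rangle=\langle\delta v,(H+\Lambda)\phi\rangle,\qquad\phi\in C_c^\infty(\Omega).
\]
Thus $u-\delta v$ is a non-zero element of $L^2$ orthogonal to the range of the strictly positive operator $H+\Lambda$. Hence $H$ is not essentially self-adjoint. $\hfill //$

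\

{\em Proof of Theorem \ref{thm:3}.} In both cases $\gamma\geq(1-1/m)A_m$, so it remains to check the conditions on $p_k$ in Lemma \ref{lem:scalar}.

Let $m=2$ and $\gamma=105$, and take $\xi^2=43/4$. Here $P(\zeta)=(\zeta^2-5/4)^2-1$. With $y=43k^2/4$ we have
\[
\re p_k=\Big(y-\frac{43}4\Big)^2-4,\qquad(\im p_k)^2=64\,y\Big(y-\frac{11}4\Big)^2 .
\]
For $k=1$ this gives $\re p_1=-4$ and $|p_1|^2=44048$. For $k=3$ it gives $\re p_3=7392$ and $(\im p_3)^2=54712512>7392^2$. Hence
\[
\re\frac1{p_1}=-\frac1{11012}<-9.08\cdot10^{-5},\qquad
\re\frac1{p_3}<\frac1{14784}<6.77\cdot10^{-5}.
\]
For $k\geq5$ we have $\re p_k\geq115(k^2-1)^2$, and so
\[
\sum_{k=5,7,\ldots}\re\frac1{p_k}\leq\frac1{1840}\sum_{j\geq2}\frac1{j^2(j+1)^2}
=\frac1{1840}\Big(\frac{\pi^2}3-\frac{13}4\Big)<2.17\cdot10^{-5}.
\]
Adding these three estimates proves (\ref{series}).

Now let $m$ be large. For $\xi>0$ we have
\[
P(m+i\xi)=\prod_{j=1}^{2m}\Big(\xi-i\big(j-\tfrac12\big)\Big)=M(\xi)e^{-i\vartheta(\xi)},\qquad
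\vartheta(\xi)=\sum_{j=1}^{2m}\arctan\frac{j-\frac12}{\xi}.
\]
The modulus $M$ is increasing, with $M(\xi)\geq\xi^{2m}$, and $\vartheta$ is decreasing. Uniformly for $\xi\geq m^2$,
\[
M(\xi)=\xi^{2m}\big(1+O(m^{-1})\big),\qquad\vartheta(\xi)=\frac{2m^2}{\xi}\big(1+O(m^{-2})\big).
\]
Put $\xi_\pm=(1\pm1/m)\,4m^2/\pi$. Then $\vartheta(\xi_\pm)=\frac\pi2\mp\frac\pi{2m}+O(m^{-2})$. It follows that $\re P(m+i\xi)>0$ for $\xi\geq\xi_+$, and that
\[
A_m\geq\frac{\xi_-^{2m}}{m}>M(m^2).
\]
The point $\xi_0$ of Lemma \ref{lem:c} therefore lies in $[m^2,\xi_+]$, and $M_0=M(\xi_0)$ satisfies
\[
A_m\leq M_0\leq2\xi_0^{2m}\leq CmA_m ,
\]
with $C$ independent of $m$.

Take $\xi=\xi_0$ and $\gamma=(1-8^{-m})A_m$. Then $\re p_1=-8^{-m}A_m$ and $|p_1|\leq2M_0$. For $k\geq3$ we have $|p_k|\geq(k\xi_0)^{2m}-A_m\geq k^{2m}M_0/4$. Consequently
\[
M_0\sum_{k=1,3,5,\ldots}\re\frac1{p_k}\leq-\frac{8^{-m}}{Cm}+C\,9^{-m},
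\]
which is negative for large $m$. $\hfill //$

\end{document}
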